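\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{conventions}[lemma]{Conventions}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
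\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\title[Fine moduli for a single quiver]{Toric Varieties and their Birational Models\\ as Fine Moduli Spaces for a Single Quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth projective toric variety is a fine moduli space of stable representations for a canonical bound quiver, namely the quiver of sections of its Bondal--Thomsen line bundles. Changing the weight on this quiver yields every smooth projective toric variety built from a subset of the same rays. For an arbitrary Mori dream space, we construct one bound quiver of sections, and a linear map from divisor classes to weights, such that the model attached to each Mori chamber is the corresponding fine moduli space. The weights are volumes of walls in a periodic hyperplane arrangement, and Minkowski's inequality for mixed volumes is used to rule out extra components.
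\end{abstract}

\maketitle

\section{Introduction}

A description of a variety as a moduli space of quiver representations is most useful when the quiver is intrinsic to the variety, or when varying the stability condition has a geometric meaning. Craw and Smith \cite{CS} proved that each projective toric variety $X$ is a fine moduli space $\cM_\vartheta(Q,R)$, where the bound quiver $(Q,R)$ presents the endomorphism algebra of a list of line bundles and $\vartheta$ is a distinguished weight. Their lists consist of basepoint-free bundles and end with two sufficiently positive ones. The quiver is therefore not canonical, and it is adapted to one birational model. The purpose of this paper is to remove both limitations.

Let $D_1,\dots,D_N$ be the torus-invariant prime divisors on a smooth projective toric variety $X$. The \emph{Bondal--Thomsen list} is the finite set
\[
\Theta:=\Pic(X)\cap\Bigl\{\sum\nolimits_\rho t_\rho[D_\rho] : 0\le t_\rho<1\Bigr\}.
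\]
Its members are the duals of the summands of the toric Frobenius push-forwards of $\mathscr O_X$; see \cite{Tho,Bon}. On $\PP^n$ it is Beilinson's list $(\mathscr O,\dots,\mathscr O(n))$, but in general its members are not basepoint-free and do not form an exceptional collection. All representations in this paper have dimension vector $(1,\dots,1)$.

\begin{theorem}\label{thm:1}
Let $X$ be a smooth projective toric variety and let $(Q,R)$ be the complete bound quiver of sections for $\Theta$. There is a weight $\theta$ such that every $\theta$-semistable representation is stable and $X$ is isomorphic to the fine moduli space $\cM_\theta(Q,R)$, with the members of $\Theta$ as tautological line bundles. More generally, every smooth projective toric variety whose rays are among those of $X$ is a fine moduli space of stable representations of this same bound quiver.
\end{theorem}

\noindent
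The isomorphism is with the whole moduli scheme, and the weight is explicit; see Theorem~\ref{thm:toric}. Smoothness is needed for the first assertion, because the Bondal--Thomsen classes generate the class group and so cannot all be Cartier on a singular toric variety. Other lists allow us to treat singular and non-toric varieties.

\begin{theorem}\label{thm:2}
Let $X$ be a Mori dream space, for instance a simplicial projective toric variety. There exist a list $\mathcal L$ of line bundles on $X$, with bound quiver of sections $(Q,R)$, and a linear map $D\mapsto\theta_D$ from $\Pic(X)_\QQ$ to the weights of $Q$, with the following property. For every $D$ in the interior of a Mori chamber, all $\theta_D$-semistable representations are stable and
\[
\cM_{\theta_D}(Q,R)\cong\Proj\bigoplus\nolimits_{k\ge0}H^0(X,kD).
\]
When $D$ is ample, the tautological line bundles are the members of $\mathcal L$.
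\end{theorem}

\noindent
Thus the variation of GIT quotient of Hu and Keel \cite{HK} takes place, chamber by chamber, on a linear slice of the weight space of one quiver. The same method extends any finite set of line bundles on any projective toric variety, with no positivity hypothesis, to the tautological list of a fine moduli description; see Corollary~\ref{cor:any}.

The closest earlier results are the extension of \cite{CS} to Mori dream spaces by Craw and Winn \cite{CW}, and the theory for globally generated vector bundles of Craw, Ito and Karmazyn \cite{CIK}. Both use the weight $\vartheta$, whose tautological bundles are always globally generated. Abdelgadir and Chan \cite{AC} recover stacks from a different moduli problem, in which representations carry additional data. Theorem~\ref{thm:1} belongs to the programme of King \cite{Kin97}, who reconstructed certain surfaces from tilting bundles. Bergman and Proudfoot \cite{BP} showed that a full strong exceptional collection with a suitable weight exhibits a smooth variety as a connected component of a moduli space, and Craw and Green \cite{CG} obtained the whole moduli space for toric quiver flag varieties. Such collections of line bundles need not exist on a toric variety \cite{HP}. However, $\Theta$ always generates the derived category \cite{HHL}, and it is a full strong exceptional collection in the Cox category, which is glued from the derived categories of the birational models \cite{Ballard}. Theorem~\ref{thm:1} is the moduli counterpart of this last result.

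The main difficulty is to exclude semistable representations that do not come from points. Following Bondal \cite{Bon} (see also \cite{FH}), we draw the quiver on a periodic hyperplane arrangement. A semistable representation solves a moment map equation, and we read the solution as a velocity for each wall. Minkowski's inequality bounds the second variation of the volume of each region from above, while the relations of the quiver bound the sum of these variations from below. Equality follows, and it forces the representation to be assembled from convex tiles. This step is modelled on the equality case of L\"ubke's inequality for Hermite--Einstein bundles \cite{Lub}. The lists in Theorem~\ref{thm:2} are the lattice points of generically shifted zonotopes, a device familiar from \cite{SVdB,HLS}.

After fixing notation in \S\ref{sec:background}, we construct the lists and weights in \S\ref{sec:windows} and embed each model as an open subscheme of its moduli space. The tiles are produced in \S\ref{sec:semistable}. Theorems~\ref{thm:1} and~\ref{thm:2} are deduced in \S\ref{sec:BT} and \S\ref{sec:models} respectively.

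\section{Background and Notation}\label{sec:background}

The ground field $\kk$ is algebraically closed, of any characteristic, and the variety $X$ has positive dimension. Inequalities and ceilings of vectors are taken coordinatewise.

\subsection{Torus Quotients}\label{sub:quot}

Let $\Lambda$ be a free abelian group of finite rank, let $H:=\Hom(\Lambda,\mathbb G_m)$, and let $S=\kk[x_1,\dots,x_N]/\mathfrak a$ be a $\Lambda$-graded algebra. We assume that the degrees $d_\rho:=\deg x_\rho$ generate $\Lambda$ and lie in an open half-space. They define an exact sequence
\[
0\longrightarrow M\longrightarrow\ZZ^N\xrightarrow{\ \deg\ }\Lambda\longrightarrow0 .
\]
Set $V:=M_\RR\subset\RR^N$ and $n:=\dim V$. We write $u_\rho$ for the restriction to $V$ of the $\rho$-th coordinate, and we assume that no $u_\rho$ is zero. For a set $J$ of indices, $\Lambda_J$ is the subgroup generated by the $d_\rho$ with $\rho\in J$.

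For $D\in\Lambda_\QQ$, let $X_D:=\Proj\bigoplus_{k\ge0}S_{kD}$ be the GIT quotient of $\Spec S$ by $H$. A point $\xi$ with support $J=\{\rho:\xi_\rho\ne0\}$ is $D$-semistable exactly when $D$ lies in the cone spanned by the $d_\rho$ with $\rho\in J$. We call $D$ \emph{free} if $\Lambda_J=\Lambda$ for the support $J$ of every $D$-semistable point. The semistable locus is then an $H$-torsor over $X_D$, so each $b\in\Lambda$ defines a line bundle $L_b$ on $X_D$. Moreover $D$ lies in the interior of each of these cones. Otherwise a supporting hyperplane through $D$ would define a one-parameter subgroup, and the limit of $\xi$ under it would violate freeness. We call $D$ \emph{general} if it lies in no proper subspace spanned by some of the $d_\rho$.

When $S$ is the Cox ring of a smooth projective toric variety $X$, we have $\mathfrak a=0$, and the $u_\rho$ are the primitive generators of the rays. For $D=\deg a$, the quotient $X_D$ is the toric variety of the polytope $\{p\in V:p\ge-a\}$; see \cite[Chapter~14]{CLS}. Ample classes are free and give $X_D=X$.

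\subsection{Representations}\label{sub:reps}

A finite set $B\subset\Lambda$ containing $0$ determines the algebra
\[
\bigoplus\nolimits_{b,b'\in B}S_{b'-b}\cong\kk Q/R,
\]
where $Q$ is an acyclic quiver with vertex set $B$. If $\Lambda\subseteq\Pic(X)$ and $S_b=H^0(X,L_b)$ for all $b$, this is $\End(\bigoplus_{b\in B}L_b)$, and $(Q,R)$ is the complete bound quiver of sections; compare \cite[Proposition~3.3]{CS}.

Consider a representation $W$ over a commutative $\kk$-algebra $\Gamma$, with a basis vector at each vertex. For $c\le c'$ in $\deg^{-1}(B)\subset\ZZ^N$, let $y(c,c')\in\Gamma$ be the scalar by which $x^{c'-c}$ maps the vertex $\deg c$ to the vertex $\deg c'$. These scalars determine $W$. They are invariant under translation by $M$, and satisfy $y(c,c)=1$ and $y(c,c'')=y(c,c')\,y(c',c'')$. A $\Gamma$-point $\xi$ of $\Spec S$ gives the representation $W_\xi$ with $y(c,c')=\xi^{c'-c}$.

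A \emph{weight} is a function $\theta\colon B\to\QQ$ with sum zero. We write $\chi_b$ for the characteristic function of $b$, and put $\theta(B'):=\sum_{b\in B'}\theta(b)$ and $\pic(\theta):=\sum_b\theta(b)\,b\in\Lambda_\QQ$. Over $\kk$, a subrepresentation is identified with its support $B'\subseteq B$. The representation is $\theta$-semistable, or $\theta$-stable, if every proper nonzero subrepresentation has $\theta(B')\ge0$, or $\theta(B')>0$, respectively. By \cite{Kin94} there is a projective moduli scheme $\cM_\theta(Q,R)$ whose closed points are the polystable representations, and its stable locus is a fine moduli space. We normalize the tautological line bundles to be trivial at $0$.

A $\theta$-semistable representation admits a nonvanishing semi-invariant monomial whose weight is a positive multiple of $\theta$. Composing consecutive factors of this monomial, we obtain an expression
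\begin{equation}\label{eq:flow}
\theta=\sum\nolimits_i\mu_i\,(\chi_{\deg c_i'}-\chi_{\deg c_i})
\end{equation}
in which $\mu_i>0$, $y(c_i,c_i')\ne0$ and $\theta(\deg c_i)<0<\theta(\deg c_i')$ for all $i$.

\subsection{Polytopes}

Let $C$ be a full-dimensional convex polytope in a Euclidean space of dimension at least two, with outer unit normal $\nu_{C,F}$ along the facet $F$. The Hessian of its volume with respect to the support numbers is the quadratic form
\begin{equation}\label{eq:hessian}
\Phi_C(h):=\sum_{G=F\cap F'}\vol(G)\,\frac{2h_Fh_{F'}-(h_F^2+h_{F'}^2)\cos\phi_G}{\sin\phi_G}.
\end{equation}
Here $G$ runs over the faces of codimension two, $\phi_G$ is the angle between $\nu_{C,F}$ and $\nu_{C,F'}$, and each face is measured in its own dimension, a point having volume one.

\begin{theorem}[Minkowski, Bol]\label{thm:mink}
If $\sum_F\vol(F)h_F=0$ then $\Phi_C(h)\le0$. Equality holds only if there is a vector $m$ with $h_F=\langle m,\nu_{C,F}\rangle$ for all $F$.
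\end{theorem}

\noindent
The polytope need not be simple. Indeed, \cite[Theorems~2.4 and~A.10]{Izm} show that $\Phi_C$ has exactly one positive eigenvalue and that its kernel consists of the translations. The form is positive on the support vector of $C$, and the hypothesis says that $h$ is $\Phi_C$-orthogonal to that vector.

We also use the additive Euler characteristic $\eu$ of semialgebraic sets \cite[Chapter~4]{vdD}. It equals $1$ on a nonempty polytope, and $0$ on a half-open interval or a closed half-line. If all fibres of a semialgebraic map have $\eu=0$, then so does its source.

\section{Windows and Weights}\label{sec:windows}

This section constructs the quivers and weights, and proves that the quotient $X_D$ is open in the resulting moduli space. Fix $v\in\QQ^N$ and put $V_v:=v+V$. The hyperplanes $\{p_\rho=k\}$, for $k\in\ZZ$, divide $V_v$ into bounded, relatively open \emph{cells}, finite in number modulo $M$. Cells of codimension $0$, $1$ and $2$ are called \emph{regions}, \emph{walls} and \emph{ridges}. The \emph{labels} of a cell $G$ form the set $E(G):=\{\rho: p_\rho\in\ZZ\text{ on }G\}$. The function $\beta(p):=\deg\ce p$ is constant on cells, and its image is the \emph{window}
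\[
B:=\Lambda\cap\Bigl(\deg v+\sum\nolimits_\rho[0,1)\,d_\rho\Bigr).
\]
The vectors $\ce p$ for $p\in V_v$ are exactly the elements of $\deg^{-1}(B)$. Let $B^\circ\subseteq B$ be the set of values of $\beta$ on regions.

\begin{conventions}\label{conv}
We always work in one of two cases.
\begin{enumerate}
\item In the \emph{toric case}, $S$ is the Cox ring of a smooth projective toric variety and $v=0$, so $B=\Theta$. A wall either has one label, or has two labels $\rho,\rho'$ with $u_{\rho'}=-u_\rho$. In the second event we call it \emph{double}.
\item In the \emph{generic case}, the $u_\rho$ for $\rho\in E(G)$ are linearly independent for every cell $G$, and $B$ contains $0$ and the degrees of a set of homogeneous generators of $\mathfrak a$. Each wall then has one label. The integral coordinates of any point can be decreased simultaneously, so $B^\circ=B$.
\end{enumerate}
\end{conventions}

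Write $p\preceq q$ when $\ce p\le\ce q$, and abbreviate $y(\ce p,\ce q)$ to $y(p,q)$. We allow cells in place of points in this notation. Every $q$ sufficiently near $p$ satisfies $p\preceq q$. Since coordinates are monotone on line segments, we also have the \emph{segment property}: if $p\preceq q$, then the ceiling is nondecreasing along the segment from $p$ to $q$. In particular, $y(p,q)$ is a product of finitely many factors $y(p',q')$, one for each jump of the ceiling, where $p'$ and $q'$ lie on the segment and $q'$ is as near to $p'$ as we wish.

A \emph{crossing} is a pair $e=(F,\rho)$, where $F$ is a wall and $\rho\in E(F)$. It leads from $F$ into the adjacent region $C$ on which $p_\rho$ is larger. We set $y_e:=y(F,C)$ and $\inc(e):=\chi_{\beta(C)}-\chi_{\beta(F)}$; note that $\beta(C)=\beta(F)+d_\rho$. A wall with one label has the same ceiling as its other adjacent region, so its crossing joins the two regions. A double wall is the tail of one crossing into each adjacent region. Modulo $M$, the regions and the double walls give pairwise distinct vertices of $B$. The set $\cE$ of crossings modulo $M$ is thus the arrow set of a finite quiver on $B$.

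Choose a Euclidean metric on $V$ for which $V/M$ has volume one, and put
\[
f_e:=\vol(F)/|u_\rho|\qquad\text{for }e=(F,\rho).
\]
This is the volume of the prism $F+[0,1]m$ for any $m\in M_\QQ$ with $u_\rho(m)=1$, so it is rational and independent of the metric. For $w\in\RR^\cE$, let $\partial w:=\sum_ef_ew_e\inc(e)$. The value of $\partial w$ at the vertex of a double wall $F$ is $-f_{(F,\rho)}(w_{(F,\rho)}+w_{(F,\rho')})$. If all these values vanish, then each wall $F$ has a unique normal vector $\delta_F$ with $u_\rho(\delta_F)=w_{(F,\rho)}$ for $\rho\in E(F)$, and for each region $C$ we have
\begin{equation}\label{eq:flux}
(\partial w)(\beta(C))=-\sum\nolimits_{F\subset\overline C}\vol(F)\,\langle\delta_F,\nu_{C,F}\rangle .
\end{equation}
We regard a vector $a\in\RR^N$ as the element $(F,\rho)\mapsto a_\rho$ of $\RR^\cE$.

\begin{lemma}\label{lem:theta}
For $a\in\QQ^N$, the weight $\theta_D:=\partial a$ depends only on $D=\deg a$. The map $D\mapsto\theta_D$ is linear, and $\pic(\theta_D)=D$.
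\end{lemma}

\begin{proof}
Suppose that $a\in V$. Then $\partial a$ vanishes at double walls, and $\delta_F$ is the normal component of $a$. The right side of \eqref{eq:flux} is zero by the divergence theorem, so $\partial a=0$. For fixed $\rho$, the map $p_\rho\colon V_v/M\to\RR/\ZZ$ preserves measure. Hence the numbers $f_{(F,\rho)}$ sum to $1$, and $\pic(\partial a)=\sum_\rho a_\rho d_\rho$.
\end{proof}

In the toric case a small perturbation is needed to control the vertices outside $B^\circ$. Set
\[
\eta:=\sum_{b\in B^\circ}\ \sum_{b'\in B\setminus B^\circ}(\chi_b-\chi_{b'}),\qquad\theta_D^+:=\theta_D+\varepsilon\eta .
\]
Here $\varepsilon>0$ is rational, and so small that $\theta_D^+(B')$ has the sign of $\theta_D(B')$ for every $B'\subseteq B$ with $\theta_D(B')\ne0$. In the generic case $\theta_D^+=\theta_D$.

\begin{example}
For $\PP^2$ we have $\Theta=\{0,1,2\}$, and the two triangular regions give $B^\circ=\{1,2\}$. For the hyperplane class, $\theta_D=\chi_2-\chi_1$. The vertex $0$ is seen only by $\eta=\chi_1+\chi_2-2\chi_0$.
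\end{example}

\begin{example}\label{exa:F2}
Let $X=\FF_2$, with rays $(1,0)$, $(0,1)$, $(-1,2)$, $(0,-1)$, and write $(k,\ell)$ for the class of $kD_1+\ell D_4$. The list $\Theta$ consists of $(0,0)$, $(1,0)$, $(-1,1)$, $(0,1)$, $(1,1)$, which we number $0,\dots,4$. Vertex $1$ comes from the double wall, and $B^\circ=\{2,3,4\}$. Label $1$ occurs on crossings $2\to3$ and $3\to4$, each with $f_e=\frac12$, and label $4$ occurs on one crossing $1\to4$. Therefore
\[
\theta_{(k,\ell)}=\tfrac k2(\chi_4-\chi_2)+\ell(\chi_4-\chi_1).
\]
\end{example}

For a set $I$ of indices, an \emph{$I$-tile} is a nonempty set of the form
\[
U=\{p\in V_v: k_\rho-1<p_\rho\le k_\rho\text{ for }\rho\in I\},\qquad k_\rho\in\ZZ .
\]
It is convex and is a union of cells. We always write $J$ for the complement of $I$, and $c_J$ for the projection of a vector $c$ to the coordinates in $J$. A representation is \emph{invertible on $U$} if $y(p,q)$ is a unit for all $p\preceq q$ in $U$.

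\begin{lemma}\label{lem:chart}
Let $W$ be a representation over $\Gamma$ that is invertible on an $I$-tile $U$.
\begin{enumerate}
\item There is $\xi\in(\Gamma^*)^J$ such that, after a change of bases, $y(p,q)=\xi^{\ce q-\ce p}$ for all $p\preceq q$ in $U$.
\item If $\Lambda_J=\Lambda$, then $\xi$ extends to a $\Gamma$-point of $\Spec S$ with $W\cong W_\xi$. This point is unique up to the action of $H(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $y(p,\cdot)$ is defined and unit-valued on a neighbourhood of $p$ in $U$. By multiplicativity, the ratio of two such functions is locally constant. As $U$ is convex, there is a function $\gamma\colon U\to\Gamma^*$, unique up to a constant factor, that is a constant multiple of $y(p,\cdot)$ near each $p$. The segment property gives $\gamma(q)=y(p,q)\gamma(p)$ for all $p\preceq q$ in $U$. By uniqueness, $\gamma(p+m)=\psi(m)\gamma(p)$ for a character $\psi$ of $M\cap\ZZ^J$, and $\psi$ does not depend on the bases. The quotient $\ZZ^J/(M\cap\ZZ^J)=\Lambda_J$ is free, so $\psi$ extends to a character $c\mapsto\xi^c$ of $\ZZ^J$. The unit $\gamma(p)\xi^{-\ce p_J}$ depends only on $\beta(p)$, and it gives the change of bases.

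(b) For each $\rho\in I$, the hypothesis provides $m^\rho\in M$ whose $\rho$-th coordinate is $1$ and whose other coordinates in $I$ vanish. Thus all $I$-tiles are $M$-translates of $U$. In the bases from (a), put $y'(p,q):=y(p,q)\,\xi^{(\ce p-\ce q)_J}$. This function is multiplicative and $M$-invariant, and equals $1$ when $p$ and $q$ lie in the same $I$-tile. Hence, for $q$ in a small ball about $p$, the value $y'(p,q)$ is locally constant on each $I$-tile. By convexity it depends only on the tile containing $q$.

For $\rho\in I$ and $p_\rho\in\ZZ$, let $\xi_\rho(p):=y'(p,p+tm^\rho)$ with $t>0$ small. Suppose that $q$ is near $p$, lies in the same tile, and has $q_\rho=p_\rho$. For still smaller $t$ we get
\[
\xi_\rho(p)=y'(p,q+tm^\rho)=y'(p,q)\,\xi_\rho(q)=\xi_\rho(q).
\]
By convexity and $M$-invariance, $\xi_\rho(p)$ is a constant $\xi_\rho$. Now let $q$ be any point near $p$, and let $I'$ be the set of $\rho\in I$ with $\ce{q_\rho}>\ce{p_\rho}$. We can pass from $p$ to the tile of $q$ by successively smaller steps in the directions $m^\rho$ for $\rho\in I'$, so $y'(p,q)=\prod_{\rho\in I'}\xi_\rho$. The segment property yields $y(p,q)=\xi^{\ce q-\ce p}$ for all $p\preceq q$. Each of the chosen generators of $\mathfrak a$ acts from the vertex $0$ by its value at $\xi$, so $\xi$ is a point of $\Spec S$.

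Finally, suppose that $W_\xi\cong W_{\xi'}$. Both points induce $\psi$, so after acting by $H(\Gamma)$ we may assume that $\xi_J=\xi'_J$. The isomorphism, regarded as a function of $p\in U$, is then locally constant. Since $\beta(U)=B$, it is a scalar. Every index labels some crossing, so $\xi=\xi'$.
\end{proof}

\begin{proposition}\label{pro:open}
If $D$ is free, then $\xi\mapsto W_\xi$ defines an open embedding $\varphi_D$ of $X_D$ into the stable locus of $\cM_{\theta_D^+}(Q,R)$. The tautological line bundles pull back to the $L_b$ for $b\in B$.
\end{proposition}

\begin{proof}
Let $\xi$ be $D$-semistable with support $J$, and let $B'$ be a proper nonzero subrepresentation of $W_\xi$. By \S\ref{sub:quot}, $D=\deg a$ for some rational $a\ge0$ with support $J$. No crossing with label in $J$ leaves $B'$, so $\theta_D(B')\ge0$. If this is strict then $\theta_D^+(B')>0$. If not, then no such crossing enters $B'$ either. Let $U$ be an $I$-tile; its $M$-translates cover $V_v$, and its interior is dense in it. Any two regions in $U$ are joined through walls with labels in $J$, so $B'$ contains all of $B^\circ$ or none of it. Each $p\in U$ has $y(p,q)\neq0$ for a nearby point $q$ in a region of $U$. Hence $B^\circ\subseteq B'$, and $\theta_D^+(B')=\varepsilon|B^\circ|\,|B\setminus B'|>0$.

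The family $\bigoplus_{b\in B}L_b$ is therefore stable, and it defines $\varphi_D$. For $J$ as above, let $\cM_J$ be the open subscheme of stable representations that are invertible on the $I$-tiles. Its preimage is the open subscheme $X_J$ on which $x_\rho\ne0$ for all $\rho\in J$, and these cover $X_D$. Torsors under a split torus are Zariski locally trivial, so Lemma~\ref{lem:chart}(b) shows that $X_J$ and $\cM_J$ have the same functor of points.
\end{proof}

\section{Semistable Representations}\label{sec:semistable}

We now attach a tiling to an arbitrary semistable representation. Fix $D=\deg a$ with $a\in\QQ^N$, and a $\theta_D^+$-semistable representation $W$ over $\kk$. It is also $\theta_D$-semistable. In the toric case we assume that all $a_\rho$ are positive. Then $\theta_D$ is negative at the double walls, and zero at the other vertices outside $B^\circ$.

\begin{lemma}\label{lem:visible}
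For each $p\in V_v$ there is a region $C$ with $p\in\overline C$ and $y(p,C)\ne0$.
\end{lemma}

\begin{proof}
A nonempty subset of $B\setminus B^\circ$ has $\theta_D\le0$ and $\eta<0$, so the subrepresentation generated at $\beta(p)$ meets $B^\circ$. Thus $y(p,q)\ne0$ for some $q$ in a region. No coordinate of $q$ is an integer, so the segment from $p$ to $q$ enters a region $C$ immediately. By the segment property, $y(p,C)$ is a factor of $y(p,q)$.
\end{proof}

The next lemma is the Kempf--Ness theorem for a torus (compare \cite[\S6]{Kin94}), in a form that applies over any field.

\begin{lemma}\label{lem:entropy}
There is $z\in\RR_{\ge0}^\cE$ with the following properties.
\begin{enumerate}
\item We have $\partial z=\theta_D$, and $z_e=0$ whenever $y_e=0$.
\item On any closed walk in $\cE$ along which all $y_e$ are nonzero, the product of the $z_e$ over the forward steps equals the product over the backward steps.
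\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:flow} to $\theta_D$. Each term comes from a nonzero $y(p,q)$, where $q$ lies in a region and $p$ lies in a region or a double wall. Moving $q$ slightly, we may assume that the segment from $p$ to $q$ meets only regions and walls. The ceiling is nondecreasing along it, so it passes through no double wall after $p$, and $y(p,q)$ is the product of the $y_e$ along a directed path in $\cE$. Hence the set of $z\ge0$ satisfying (a) is nonempty. It is also closed, so the function $\sum_ef_e(z_e\log z_e-z_e)$ attains a minimum on it, say at $z$.

Consider a walk as in (b) that uses $e$ forwards $\alpha_e$ times and backwards $\alpha'_e$ times. Suppose that $z^\alpha>z^{\alpha'}$. Then $z_e>0$ whenever $\alpha_e>0$, so the vector with entries $z_e+t(\alpha'_e-\alpha_e)/f_e$ is nonnegative and satisfies (a) for small $t>0$. As $t\to0^+$, the derivative of our function tends to $\log(z^{\alpha'}/z^{\alpha})\in[-\infty,0)$. This contradicts minimality. Reversing the walk excludes the opposite inequality.
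\end{proof}

Fix such a $z$, and call a wall $F$ \emph{live} if $z_{(F,\rho)}>0$ for all $\rho\in E(F)$. Given a ridge $G$, orient the plane normal to it. Each $\rho\in E(G)$ labels two crossings adjacent to $G$, one pointing counterclockwise and one clockwise. Denote the values of $z$ on them by $z_\rho^+$ and $z_\rho^-$.

\begin{lemma}\label{lem:ridge}
At every ridge $G$ we have $\prod_{\rho\in E(G)}z_\rho^+=\prod_{\rho\in E(G)}z_\rho^-$.
\end{lemma}

\begin{proof}
There is nothing to prove if both sides vanish, so by symmetry we may assume that the left side does not. Then $y_e\ne0$ on all counterclockwise crossings. Walk counterclockwise around $G$, starting from a region $C$ with $y(G,C)\ne0$. For each crossing $e$, the value of $y(G,\cdot)$ at the head is $y_e$ times its value at the tail. By induction $y(G,\cdot)$ stays nonzero along the walk, and $y_e\ne0$ on the clockwise crossings as well. Now apply Lemma~\ref{lem:entropy}(b).
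\end{proof}

\begin{theorem}\label{thm:rigid}
For each region $C$ there is a unique $a^C\in a+V$ such that $z_{(F,\rho)}=a^C_\rho$ for all walls $F$ of $C$ and all $\rho\in E(F)$. If two regions $C$ and $C'$ share a live wall, then $a^C=a^{C'}$.
\end{theorem}

\begin{proof}
Uniqueness holds because the facet normals of $C$ span $V$. Put $w:=z-a\in\RR^\cE$, so that $\partial w=0$. The vectors $\delta_F$ are then defined, and by \eqref{eq:flux} the numbers $h^C_F:=\langle\delta_F,\nu_{C,F}\rangle$ satisfy $\sum_F\vol(F)h^C_F=0$. We must find $m^C\in V$ with $h^C_F=\langle m^C,\nu_{C,F}\rangle$ for all $F$, and show that these vectors agree across live walls; we then take $a^C:=a+m^C$. This is immediate for $n=1$, so assume that $n\ge2$. Theorem~\ref{thm:mink} gives $\Phi_C(h^C)\le0$.

\smallskip\noindent\emph{$(1)$ Regrouping by ridges.}
Let $F_1,\dots,F_{2s}$ be the walls around a ridge $G$ in counterclockwise order, with indices modulo $2s$; here $s\ge2$. In the normal plane, let $t_i$ be the unit vector along $F_i$, let $\nu_i$ be its rotation by $\pi/2$, and put $g_i:=\langle\delta_{F_i},\nu_i\rangle$. Let $C_i$ be the region between $F_i$ and $F_{i+1}$, and let $\alpha_i$ be its angle at $G$. Its outer normals along these walls are $-\nu_i$ and $\nu_{i+1}$, which make the angle $\pi-\alpha_i$. By \eqref{eq:hessian}, the total contribution of $G$ to the forms $\Phi_{C_i}(h^{C_i})$ is $-\vol(G)\Psi_G(g)$, where
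\[
\Psi_G(g):=\sum_{i=1}^{2s}\frac{2g_ig_{i+1}-(g_i^2+g_{i+1}^2)\cos\alpha_i}{\sin\alpha_i}.
\]
Summing over regions and ridges modulo $M$, we obtain
\begin{equation}\label{eq:bochner}
\sum\nolimits_C\Phi_C(h^C)+\sum\nolimits_G\vol(G)\,\Psi_G(g)=0 .
\end{equation}

\smallskip\noindent\emph{$(2)$ The sign at a ridge.}
The form $\Psi_G$ is the form \eqref{eq:hessian} of any polygon with outer normals $\nu_1,\dots,\nu_{2s}$. As $\nu_{i+s}=-\nu_i$, there is a centrally symmetric such polygon with any prescribed positive side lengths $\ell_1,\dots,\ell_s$. Put $\omega_i:=g_i+g_{i+s}$. Theorem~\ref{thm:mink} gives $\Psi_G(g)\le0$ whenever $\sum_{i=1}^s\ell_i\omega_i=0$ for some positive $\ell_i$. By continuity, for every vector $g$,
\begin{equation}\label{eq:sign}
\Psi_G(g)\le0\quad\text{unless the $\omega_i$ are all positive or all negative.}
\end{equation}
For our vector $g$, and any label $\rho$ of $F_i$, the definitions give $\omega_i=(z^+_\rho-z^-_\rho)/|u_\rho|$. Lemma~\ref{lem:ridge} shows that these numbers are not all positive and not all negative. So every term in \eqref{eq:bochner} is nonpositive, and hence zero. The equality case of Theorem~\ref{thm:mink} provides the vectors $m^C$.

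\smallskip\noindent\emph{$(3)$ Live walls.}
Suppose that $F_i$ is live. We claim that \eqref{eq:sign} still applies after a small change in $g_i$ alone. This is clear if the $\omega_j$ take both signs, and also if they all vanish, since $s\ge2$. Otherwise, up to symmetry, $z_\rho^+\ge z_\rho^-$ for all $\rho\in E(G)$, with at least one strict inequality. Lemma~\ref{lem:ridge} then forces $z^+_\rho=z^-_\rho=0$ for some $\rho$. The walls $F_j$ and $F_{j+s}$ with this label are not live, so $\omega_j=0$ and $\omega_j$ does not involve $g_i$. This proves the claim.

Since $\Psi_G(g)=0$, it follows that $\partial\Psi_G/\partial g_i$ vanishes at $g$. We have $\nu_{i+1}=\nu_i\cos\alpha_i-t_i\sin\alpha_i$ and $\nu_{i-1}=\nu_i\cos\alpha_{i-1}+t_i\sin\alpha_{i-1}$, whence
\[
0=\frac{g_{i+1}-g_i\cos\alpha_i}{\sin\alpha_i}+\frac{g_{i-1}-g_i\cos\alpha_{i-1}}{\sin\alpha_{i-1}}=\langle m^{C_{i-1}}-m^{C_i},t_i\rangle .
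\]
Thus, if $C$ and $C'$ share a live wall $F$, the vector $m^C-m^{C'}$ is orthogonal to every facet normal of the polytope $\overline F$. It is also parallel to $F$, because $m^C$ and $m^{C'}$ both have normal component $\delta_F$. So it is zero.
\end{proof}

For a region $C$, let $I:=\{\rho:a^C_\rho=0\}$ and let $U$ be the $I$-tile containing $C$. We call these sets the \emph{tiles of $W$}.

\begin{corollary}\label{cor:tiles}
Every wall in the interior of such a tile $U$ is live, and all regions $C'\subseteq U$ have the same vector $a^{C'}$, which we denote by $a^U$. The tiles of $W$ are permuted by $M$, and each region lies in exactly one of them. If $a^U_\tau<0$, then $p_\tau$ takes no integer value on the interior of $U$.
\end{corollary}

\begin{proof}
An interior wall $F$ of $U$ has no label in $I$. If it bounds a region $C'$ with $a^{C'}=a^C$, then $z_{(F,\rho)}=a^C_\rho\ne0$ for all its labels. So it is live, and the region beyond it has the same vector. Induction along a path in $U$ proves the first sentence, and the second follows. The third holds because $z\ge0$.
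\end{proof}

We write $I_U$ for the set of zero coordinates of $a^U$. In order to apply Lemma~\ref{lem:chart}, it remains to find a tile with $a^U\ge0$.

\section{The Bondal--Thomsen Quiver}\label{sec:BT}

This section treats the toric case. The result is as follows.

\begin{theorem}\label{thm:toric}
In the toric case, let $D$ be an effective class that is general and free. Then every $\theta_D^+$-semistable representation is stable, and $\varphi_D\colon X_D\to\cM_{\theta_D^+}(Q,R)$ is an isomorphism.
\end{theorem}

Rescaling the weight, we may assume that $D=\deg a$ where the $a_\rho$ are positive integers. The torus $(\kk^*)^N$ acts on $\cM_{\theta_D^+}(Q,R)$ by scaling the variables. By Proposition~\ref{pro:open}, the complement of the image of $\varphi_D$ is closed and invariant. It is projective, so it contains a fixed point unless it is empty. It therefore suffices to consider a $\theta^+_D$-semistable representation $W$ whose isomorphism class is fixed, and to show that $W\cong W_\xi$ for a $D$-semistable $\xi$. We fix such a $W$, and ``tile'' will mean a tile of $W$.

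\begin{lemma}\label{lem:partition}
For each tile $U$, the $u_\rho$ with $\rho\in I_U$ form a basis of $V^*$. The tiles partition $V$, and $W$ is invertible on each of them.
\end{lemma}

\begin{proof}
If these $u_\rho$ do not span, then $U=U+m$ for some nonzero $m\in M$. A path in $U$ from a region to its translate by $m$ gives a closed walk in $\cE$ with all $y_e\ne0$. The product of the $y_e^{\pm1}$ along it is a nonzero isomorphism invariant that the torus scales by the character $m$, which is impossible. On the other hand, $D=\deg a^U$ is general, so the $d_\rho$ with $\rho\notin I_U$ span $\Lambda_\RR$ and $|I_U|\le n$. Thus $U$ is a half-open parallelepiped.

Fix $p\in V$. Call a tile \emph{visible} if it contains a region $C$ with $p\in\overline C$ and $y(p,C)\ne0$. Since its interior walls are live, $y(p,C)\neq0$ then holds for all its regions with $p\in\overline C$. Visible tiles exist by Lemma~\ref{lem:visible}, and we claim that one of them contains $p$.

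Suppose not, and let $U$ be visible. Then $p$ lies on a facet $\{p_\rho=k_\rho-1\}$ of $\overline U$. Choose a wall $F$ in that facet with $p\in\overline F$. The crossing $e=(F,\rho)$ leads into $U$, so $y(p,F)\,y_e\ne0$, whereas $z_e=a^U_\rho=0$. The region $C'$ on the other side of $F$ has $y(p,C')\ne0$. Indeed, either $\ce{C'}=\ce F$, or $F$ is double and $z_{(F,\rho')}=a_\rho+a_{\rho'}>0$. So the tile containing $C'$ is visible. Repeat this step until a tile recurs, and join the steps through interior walls of the tiles. We obtain a closed walk with all $y_e\ne0$, on which $z$ is positive at every forward step and zero at some backward step. This contradicts Lemma~\ref{lem:entropy}(b) and proves the claim.

In particular the tiles cover $V$. Choose $\ell$ so that $\frac1\ell M$ meets every cell and contains the edge vectors of every tile. A tile $U$ is a fundamental domain for a sublattice of $\frac1\ell M$, so it contains exactly $\ell^n\vol(U)$ points of $\frac1\ell M$. The sum of these numbers over the tiles modulo $M$ is $\ell^n=|\frac1\ell M/M|$. Hence no cell is covered twice.

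The unique tile $U$ containing $p$ is therefore visible. If $q\in U$ is near $p$, choose a region $C\subseteq U$ with $q\in\overline C$. Then $y(p,q)\,y(q,C)=y(p,C)\ne0$. The segment property now shows that $W$ is invertible on $U$.
\end{proof}

Let $P:=\{p\in V:p\ge-a\}$ be the polytope of $D$; it has dimension $n$. The point $m^U:=a^U-a$ satisfies the $\tau$-th inequality of $P$ if and only if $a^U_\tau\ge0$.

\begin{lemma}\label{lem:floor}
Suppose that the $\tau$-th inequality defines a facet of $P$. Then $\lfloor p_\tau\rfloor$ is constant on every tile $U$ with $a^U_\tau<0$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:tiles}, such a tile has $j-1<p_\tau<j$ on its interior for some integer $j$. Call it \emph{bad} if $p_\tau$ attains the value $j$ on the tile itself, and suppose that $U_0$ is bad. Since $p_\tau$ attains its supremum on $U_0$, we have $u_\tau=\sum_{\rho\in K_0}c_\rho u_\rho$ with $K_0\subseteq I_{U_0}$ and all $c_\rho>0$. Let $L\subseteq V^*$ be the span of these $u_\rho$, and let $s:=\dim L$. Distinct rays are not positively proportional, so $s\ge2$.

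Choose $\lambda$ in the cone spanned by these $u_\rho$, lying in no proper subspace of $L$ spanned by rays, and so close to $u_\tau$ that each cone spanned by rays that contains $\lambda$ also contains $u_\tau$. For a tile $U$, put $K_U:=\{\rho\in I_U:u_\rho\in L\}$. Let $\cU$ be the set of tiles for which $\lambda$ lies in the cone spanned by the $u_\rho$ with $\rho\in K_U$; these vectors then form a basis of $L$. Note that $U_0\in\cU$. For $U\in\cU$ and $K\subseteq K_U$, let $U[K]$ be the relatively open face of $\overline U$ given by $p_\rho=k_\rho-1$ for $\rho\in K$ and $p_\rho=k_\rho$ for $\rho\in K_U\setminus K$. For fixed $U$, these faces are translates of each other, and $p_\tau$ is constant on each.

Let $G$ be a cell of dimension $n-s$ parallel to the annihilator $L^\perp\subset V$. We claim that
\begin{equation}\label{eq:local}
\sum_{U\in\cU,\ K\subseteq K_U,\ G\subseteq U[K]}(-1)^{|K|}=0 .
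\end{equation}
Near a point of $G$, the tiles induce a partition of $V/L^\perp$ into cones of the form
\[
\{u_\rho>0\text{ for }\rho\in K,\quad u_\rho\le0\text{ for }\rho\in K'\},\qquad K\sqcup K'=I_U\cap E(G).
\]
Let $Y$ be the intersection of such a cone with $\{\lambda\ge0\}$. Complete its defining $u_\rho$ to a basis of $L$ consisting of rays, and use these as coordinates. All coefficients of $\lambda$ in this basis are nonzero. If some coordinate is unconstrained or has a negative coefficient, then the fibres of the map forgetting it are empty, half-open intervals or closed half-lines, so $\eu(Y)=0$. The remaining case occurs exactly when $U\in\cU$ and $G\subseteq U[K]$. Here replacing a condition $u_\rho>0$ by $u_\rho\le0$ changes the sign of $\eu(Y)$, by the unconstrained case, and $Y$ is a point when $K$ is empty. So $\eu(Y)=(-1)^{|K|}$. A closed half-space has $\eu=0$, and \eqref{eq:local} follows.

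Multiply \eqref{eq:local} by $\vol(G)$ and by the fractional part $\{p_\tau\}$ on $G$, and sum over all such $G$ modulo $M$. This gives
\begin{equation}\label{eq:frac}
\sum_{U\in\cU/M}\vol(U[\varnothing])\sum_{K\subseteq K_U}(-1)^{|K|}\bigl\{p_\tau(U[K])\bigr\}=0 .
\end{equation}
For $U\in\cU$, write $u_\tau=\sum_{\rho\in K_U}c_\rho u_\rho$. All $c_\rho$ are nonnegative by the choice of $\lambda$, and $p_\tau(U[K])=p_\tau(U[\varnothing])-\sum_{\rho\in K}c_\rho$. If some $c_\rho$ vanishes, the terms of the inner sum cancel in pairs. Otherwise $\tau\notin K_U$. A point $q$ in the relative interior of the facet of $P$ indexed by $\tau$ then has $(q-m^U)_\rho=q_\rho+a_\rho>0$ for all $\rho\in K_U$, so $-a^U_\tau=(q-m^U)_\tau>0$. The values $p_\tau(U[K])$ thus lie in one interval $[j-1,j]$, and only $K=\varnothing$ can give the value $j$. Their alternating sum is zero because $s\ge2$. So the inner sum in \eqref{eq:frac} is $-1$ if $U$ is bad, and $0$ if not. The tile $U_0$ makes the left side of \eqref{eq:frac} negative, a contradiction.
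\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
We show that $\eu(U\cap P)=0$ for every tile $U$ with $m^U\notin P$. We may assume that $U$ meets $P$. Let $P'\supseteq P$ be the polyhedron cut out by those inequalities $p_\rho\ge-a_\rho$ that hold at $m^U$. Since $a$ is integral, Lemma~\ref{lem:floor} shows that the remaining facet inequalities of $P$ hold on all of $U$. Hence $U\cap P=U\cap P'$, and in particular $m^U\notin U$.

Consider a ray $\{m^U+tr:t\ge0\}$ that meets $U\cap P'$. The inequalities indexed by $I_U$ are equalities at $m^U$, so $r_\rho\ge0$ for $\rho\in I_U$. The ray therefore meets $U$ in an interval $t_0<t\le t_1$ with $t_0\ge0$. It meets $P'$ in a closed interval starting at $t=0$. So the nonempty fibres of the radial projection of $U\cap P$ from $m^U$ are half-open intervals, and $\eu(U\cap P)=0$.

The tiles partition $V$ and $\eu(P)=1$, so some tile has $m^U\in P$, that is, $a^U\ge0$. Let $J$ be the support of $a^U$. Every point whose support contains $J$ is $D$-semistable, so $\Lambda_J=\Lambda$. By Lemmas~\ref{lem:partition} and~\ref{lem:chart}(b), we have $W\cong W_\xi$ for such a point $\xi$.
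\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
For the first assertion, apply Theorem~\ref{thm:toric} and Proposition~\ref{pro:open} to a general ample class. For the second, let $X'$ be a smooth projective toric variety whose rays are among those of $X$. Take the coefficients $a_\rho$ of an ample divisor on $X'$, and choose the other $a_\rho$ so large that their inequalities are strict on its polytope $P$. Then $X_D=X'$ for $D=\deg a$. The support of a $D$-semistable point contains the support $J$ of $a+p$ for some vertex $p$ of $P$. The $u_\rho$ with $\rho\notin J$ form a basis of $\Hom(M,\ZZ)$, so $\Lambda_J=\Lambda$ and $D$ is free. These properties persist under small changes of $a$, so we may take $D$ general and apply Theorem~\ref{thm:toric}.
\end{proof}

\begin{example}
In Example~\ref{exa:F2}, every class $(k,\ell)$ with $k,\ell>0$ is ample and general. Taking $(k,\ell)=(2,1)$, we find that $\FF_2$ is the fine moduli space for the weight $(0,-1,-1,0,2)+\varepsilon(-3,-3,2,2,2)$. The tautological bundle $\mathscr O(-1,1)$ is not nef, so this description cannot be obtained from the weight used in \cite{CS}. Nor is $\Theta$ an exceptional collection, since it has five members and $K_0(\FF_2)$ has rank four.
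\end{example}

\section{Birational Models}\label{sec:models}

We turn to the generic case, where $S$ may have relations and $D$ need not be general.

\begin{theorem}\label{thm:generic}
In the generic case, let $D$ be free. Then every $\theta_D$-semistable representation is stable, and $\varphi_D\colon X_D\to\cM_{\theta_D}(Q,R)$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $W$ be $\theta_D$-semistable. By Proposition~\ref{pro:open}, it is enough to show that $W\cong W_\xi$ for a $D$-semistable point $\xi$ of $\Spec S$.

\smallskip\noindent\emph{$(1)$ Every tile of $W$ has $a^U\ge0$.}
Each element of $\deg^{-1}(B)$ is the ceiling of a region. Hence the sets $\{c\in\deg^{-1}(B):c_\rho=k_\rho\text{ for }\rho\in I_U\}$, one for each tile $U$, partition $\deg^{-1}(B)$. By genericity, if $V_v$ meets a closed cube $c-[0,1]^N$ with $c\in\ZZ^N$, then it meets its interior. So no point of $\Lambda$ lies on the boundary of the zonotope defining $B$, and $v+ta$ has the same window as $v$ for all small $t$. It follows that the sets
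\[
\{p\in V_{v+ta}:\ce{p_\rho}=k_\rho\text{ for }\rho\in I_U\}=U+ta^U
\]
partition $V_{v+ta}$.

Fix an index $\tau$. For $\mu\in\RR$, let $\Omega_\mu\subseteq V_v/M$ be the image of the tiles with $a^U_\tau=\mu$; only finitely many of these sets are nonempty. For each nonzero integer $j$, integrating $e^{2\pi ijp_\tau}$ over $V_{v+ta}/M$ gives
\[
\sum_\mu e^{2\pi ij\mu t}\int_{\Omega_\mu}e^{2\pi ijp_\tau}\,dp=0\qquad\text{for all small }t.
\]
Distinct exponentials are linearly independent, so each integral vanishes. Thus $p_\tau$ pushes the volume on $\Omega_\mu$ forward to a multiple of Lebesgue measure on $\RR/\ZZ$. If $\mu<0$, then no region in $\Omega_\mu$ has a wall labelled $\tau$, because $z\ge0$. By genericity, a hyperplane of the arrangement that meets the closure of a region contains one of its walls. So the push-forward vanishes near $0$, and $\Omega_\mu$ is empty.

\smallskip\noindent\emph{$(2)$ Finding the point.}
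Let $U$ be a tile of $W$ with $0\in\beta(U)$, and let $J$ be the support of $a^U$. Any $y(p,q)$ can be computed along a general segment between regions, and the interior walls of $U$ are live. Hence $W$ is invertible on $U$. Take $\xi$ and the bases from Lemma~\ref{lem:chart}(a), and set $\xi_\rho:=0$ for $\rho\notin J$.

We claim that each monomial $x^c$ acts between vertices of $\beta(U)$ by $\xi^c$. This holds by construction if $c$ is supported on $J$, so it suffices to show that a monomial acting nontrivially is supported on $J$. Factor its action into crossings along a general segment, and close up the resulting path in $\cE$ through interior walls of $U$. On this closed walk all $y_e$ are nonzero, and $z$ is positive at every backward step. By Lemma~\ref{lem:entropy}(b), $z$ is positive at every forward step too. A segment that starts in $U$ and passes only through live walls remains in $U$, so $c$ is supported on $J$.

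Let $g$ be one of the generators of $\mathfrak a$ from Conventions~\ref{conv}. If no monomial of $g$ is supported on $J$, then $g(\xi)=0$. Otherwise $\deg g\in B\cap\Lambda_J=\beta(U)$, and $g$ acts from the vertex $0$ by $g(\xi)$, which must be zero. Thus $\xi$ is a point of $\Spec S$ with support $J$. It is $D$-semistable because $a^U\ge0$, so $\Lambda_J=\Lambda$. Then $\beta(U)=B$, and the claim gives $W\cong W_\xi$.
\end{proof}

The hypotheses of the generic case can always be arranged.

\begin{lemma}\label{lem:enlarge}
Let $S$ be a $\Lambda$-graded algebra with finitely many homogeneous generators, whose degrees generate $\Lambda$ and lie in an open half-space. For any finite set $B_0\subset\Lambda$, there are a presentation of $S$ and a vector $v$ that belong to the generic case and satisfy $B\supseteq B_0$.
\end{lemma}

\begin{proof}
Choose a presentation on these generators. Enlarge $B_0$ so that it contains $0$, the $d_\rho$, and the degrees of generators of $\mathfrak a$. For $k\ge2$, adjoin $k-1$ new variables of degree $d_\rho$ for each $\rho$, and add them to $\mathfrak a$. Every degree is now repeated, so no coordinate vanishes on $V$. The linear independence condition holds for $v$ outside a locally finite union of hyperplanes, so we may choose a rational such $v$ with all coordinates in $(-\frac23,-\frac13)$. Then $B$ contains the lattice points of $k\sum_\rho[-\frac13,\frac13]d_\rho$, summed over the original variables, and this includes $B_0$ for large $k$.
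\end{proof}

\begin{corollary}\label{cor:any}
Let $X$ be a projective variety, and let $\Lambda\subseteq\Pic(X)$ be a free subgroup of finite rank that contains an ample class and has a finitely generated section ring $S=\bigoplus_{b\in\Lambda}H^0(X,L_b)$. Every finite subset of $\Lambda$ extends to a list $B$ such that, for all ample $D\in\Lambda_\QQ$, the variety $X$ is the fine moduli space $\cM_{\theta_D}(Q,R)$ with tautological bundles $(L_b)_{b\in B}$. This applies to every projective toric variety, with $\Lambda=\Pic(X)$.
\end{corollary}

\begin{proof}
The nonzero effective classes generate $\Lambda$ and have positive degree with respect to an ample class, so Lemma~\ref{lem:enlarge} applies. Let $D$ be ample and let $g\in S_{kD}$ with $k>0$. The open set $X_g$ where $g\neq0$ is affine, and $S[g^{-1}]=\bigoplus_bH^0(X_g,L_b)$. So the $D$-semistable locus is the $H$-torsor $\Spec_X\bigoplus_bL_b$. Thus $D$ is free and $X_D=X$, and Theorem~\ref{thm:generic} gives the result. For a projective toric variety, $\Pic(X)$ is free and $S$ is finitely generated by Gordan's lemma.
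\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Choose a free subgroup $\Lambda'\subseteq\Pic(X)$ with $\Lambda'_\QQ=\Pic(X)_\QQ$. Its section ring $S'$ is finitely generated, and the Mori chambers are the full-dimensional GIT chambers of $\Spec S'$; see \cite[Theorem~2.3 and Proposition~2.9]{HK} and \cite{Oka}. The \emph{degree monoid} of a point consists of the degrees of the homogeneous elements that do not vanish there. Only finitely many such monoids occur. If $D$ lies in the interior of a Mori chamber, then the monoid of every $D$-semistable point has full rank. Choose $\ell>0$ such that $\Lambda:=\ell\Lambda'$ is contained in the group generated by each degree monoid of full rank, and let $S:=\bigoplus_{b\in\Lambda}S'_b$.

The map $\Spec S'\to\Spec S$ is finite and surjective, and it sends a point with monoid $\Delta$ to a point with monoid $\Delta\cap\Lambda$. If $\Delta$ has full rank, then each $b\in\Lambda$ can be written as
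\[
b=\delta-\delta'=(\delta+(\ell-1)\delta')-\ell\delta'\qquad\text{with }\delta,\delta'\in\Delta,
\]
so $\Delta\cap\Lambda$ generates $\Lambda$. Hence every $D$ in the interior of a Mori chamber is free for $S$. Let $\mathcal L$ be a window given by Lemma~\ref{lem:enlarge}. The theorem now follows from Lemma~\ref{lem:theta}, Theorem~\ref{thm:generic} and the proof of Corollary~\ref{cor:any}.
\end{proof}

\begin{remark}
The morphisms between the models are also induced by variation of the weight. If $D'$ lies in the closure of the chamber of $D$, then every $\theta_D$-stable representation is $\theta_{D'}$-semistable. The resulting morphism $X_D\to\cM_{\theta_{D'}}(Q,R)$ pulls the GIT polarization back to $\pic(\theta_{D'})=D'$. Its Stein factorization is therefore the contraction $X_D\to X_{D'}$.
\end{remark}

\begin{example}
Freeness cannot be omitted from Theorem~\ref{thm:generic}. Let $S$ be the Cox ring of $\PP^1\times\PP^1$ and let $v=-\frac14(1,1,1,1)$, so that $B=\{0,1\}^2$. For $D=(1,0)$ we have
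\[
\theta_D=\tfrac12(\chi_{(1,0)}-\chi_{(0,0)})+\tfrac12(\chi_{(1,1)}-\chi_{(0,1)}).
\]
A polystable representation is a direct sum of two independent stable representations of the Kronecker quiver, one on each row of $B$. Hence $\cM_{\theta_D}(Q,R)=\PP^1\times\PP^1$, whereas $X_D=\PP^1$.
\end{example}

\end{document}
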